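\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\DPic}{DPic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\sHom}{\mathcal{H}om}

\newtheorem{LEM}{Lemma}[section]
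\newtheorem{THM}[LEM]{Theorem}
\newtheorem{PROP}[LEM]{Proposition}
\theoremstyle{definition}
\newtheorem{EXM}[LEM]{Example}

\begin{document}

\title[Derived cancellation for algebras]{Derived cancellation for algebras via symmetries of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two finite dimensional algebras which become derived equivalent after tensoring with the Kronecker algebra are derived equivalent themselves. The same holds for the Beilinson algebras and for the endomorphism algebra of any tilting object on an irreducible flag variety. This follows from an exchange theorem which compares two decompositions of a category into tensor factors. We also show that a connected smooth and proper DG category without negative Hochschild cohomology is, in a unique way, the product of a flag variety and a category with no flag factor. Finally, we find generators for the derived Picard groups of the tensor products. The base field is algebraically closed of characteristic zero.
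\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A cancellation problem asks whether an object can be recovered from its product with a fixed one. For projective varieties up to isomorphism, Fujita \cite{Fuj} gave a positive answer under a condition on Picard varieties, which holds whenever the fixed factor is a flag variety. Shioda \cite{Shi} showed that an elliptic curve cannot be cancelled in general. Tensor factorisations of finite dimensional algebras up to isomorphism were studied by N\"usken \cite{Nus}.

Bell and Zhang \cite{BZ} considered the cancellation of a polynomial ring for noncommutative algebras. Lu, Wu and Zhang \cite{LWZ} posed and studied the same problem with Morita or derived equivalence in place of isomorphism. A polynomial factor enlarges the centre, which is a derived invariant, and this gives a handle on it.

We are concerned with the derived problem for a finite dimensional factor. Let $A$, $B$ and $C$ be finite dimensional algebras such that $A\otimes C$ and $B\otimes C$ are derived equivalent. Are $A$ and $B$ derived equivalent? The centre of $C$ is now typically trivial, and a derived equivalence may hide a tensor decomposition completely. For example, the tensor square of the path algebra of type $A_2$ is derived equivalent to the path algebra of type $D_4$. Many equivalences of this kind were found by Ladkani \cite{Lad}.

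We solve the problem when $C$ comes from a flag variety. By a \emph{flag algebra} we mean the endomorphism algebra of a tilting object on a variety $G/P$ with $G$ simple. The Kronecker algebra is the flag algebra given by $\cO\oplus\cO(1)$ on $\mathbb{P}^1$. Other examples are the algebras of Beilinson \cite{Bei} for projective spaces and those of Kapranov \cite{Kap} for quadrics, Grassmannians and all flag varieties of type $A$.

\begin{THM}[Theorem \ref{thm_cancel}]\label{thm_intro_cancel}
Let $A$ and $B$ be finite dimensional algebras and $C$ a tensor product of flag algebras. If $A\otimes C$ and $B\otimes C$ are derived equivalent, then so are $A$ and $B$.
\end{THM}

Nothing is assumed about the global dimension or the centre of $A$ and $B$.

The given equivalence need not match the two copies of $C$. If $A=B=C$, it can be the transposition of the factors. Our main result says that such a transposition is all that can happen. We write $\per(A,F)$ for the tensor product of the category $\per A$ of perfect $A$-modules and the category of perfect complexes on a variety $F$. We work in either of the following settings:
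\begin{itemize}
\item[(A)] $A$ and $B$ are finite dimensional algebras, and the flag varieties involved have tilting objects;
\item[(S)] $A$ and $B$ are smooth and proper DG algebras whose Hochschild cohomology vanishes in negative degrees, and the flag varieties are arbitrary.
\end{itemize}

\begin{THM}[Theorem \ref{thm_exchange}]\label{thm_intro_exchange}
In setting (A) or (S), let $A$ be connected and let $F$, $F'$ be irreducible flag varieties such that $\per(A,F)\simeq\per(B,F')$. Then at least one of the following holds:
\begin{enumerate}
\item $F\cong F'$ and $\per A\simeq\per B$;
\item there is a proper DG algebra $R$ such that $\per A\simeq\per(R,F')$ and $\per B\simeq\per(R,F)$.
\end{enumerate}
\end{THM}

In setting (S) the algebra $R$ again satisfies our assumptions, so the theorem can be iterated. This leads to unique factorisation.

\begin{THM}[Theorem \ref{thm_factor}]
Let $\Lambda$ be a connected smooth and proper DG algebra with $\HH^{<0}(\Lambda)=0$. Then $\per\Lambda\simeq\per(A,F)$, where $F$ is a flag variety, possibly a point, and $\per A$ has no flag factor. Both $F$ and $\per A$ are determined by $\per\Lambda$.
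\end{THM}

The proof of Theorem \ref{thm_intro_exchange} also describes autoequivalences. For $A$ equal to the base field, the next statement is contained in the results of Bondal and Orlov \cite{BO} and, for the Kronecker algebra, of Miyachi and Yekutieli \cite{MY}.

\begin{THM}[Theorem \ref{thm_dpic}]
Let $C$ be a flag algebra of a variety $F$ and $A$ a connected finite dimensional algebra with centre $Z$. If $F$ is not a factor of $\per A$, then the derived Picard group of $A\otimes C$ is generated by the derived Picard group of $A$, the $Z$-automorphisms of $F\times\Spec Z$, and $\Pic F$.
\end{THM}

We rely on two known ideas. The first is that the connected group of autoequivalences is an algebraic group which depends only on the derived category \cite{HZS,Yek,Rou,TV}. It was applied to the comparison of derived equivalent varieties by Popa and Schnell \cite{PS}. The second is that the compatibility of an equivalence with Serre duality restricts the support of its kernel, as in \cite{BO} and in the work of Kawamata \cite{Kaw}. An algebra has no points to support a kernel and no canonical class. We use instead the eigenvalues of a general automorphism of $F$.

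In Section \ref{sec_invariant} we study an equivalence which commutes with the automorphisms of $F$. Comparing eigenvalues, we show that its kernel is supported on the diagonal of $F\times F$. A count of dimensions over the big cell then yields an equivalence of the complementary factors. In Section \ref{sec_exchange} we prove that, up to conjugation, the automorphism groups of $F$ and $F'$ either coincide or commute. In the second case we apply the results of Section \ref{sec_invariant} to the twists by line bundles on $F'$ and obtain the common factor $R$. Section \ref{sec_appl} contains the applications.

We do not settle the cancellation problem for an arbitrary algebra $C$. In particular, our argument does not cover the path algebra of type $A_2$ or the Kronecker quivers with more than two arrows.

\vspace{0.3cm}
\noindent
\textbf{Notations.}
The field $k$ is algebraically closed of characteristic zero. All functors are derived. Equivalences between categories of modules are understood to be induced by Morita equivalences of DG categories, and isomorphisms between them are isomorphisms of kernels. By \cite{Ric}, derived equivalent finite dimensional algebras are related by such an equivalence. We write $\Hom^\bullet$ for the graded space of morphisms of all degrees and $V^*$ for the graded dual of $V$.

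\section{Preliminaries}

We fix conventions for families of modules over a DG algebra and collect the facts about flag varieties and derived Picard groups needed later. Then we introduce the spectra attached to an autoequivalence.

\subsection{Families of modules}\label{ssec_families}~\\

Let $A$ be a \emph{proper} DG algebra, i.e. $\dim H^\bullet(A)<\infty$. We call $A$ \emph{connected} if $\HH^0(A)$ is a local ring. For a smooth variety $X$, let $\cD(A,X)$ be the derived category of quasi-coherent right DG modules over $A\otimes\cO_X$. Its compact objects form the thick subcategory $\per(A,X)$ generated by the objects $A\boxtimes E$ with $E\in\Perf X$. For compact $a$ and $E$ we have the K\"unneth formula
$$
\Hom^\bullet(a\boxtimes E,a'\boxtimes E')=\Hom^\bullet_A(a,a')\otimes\Hom^\bullet_X(E,E').
$$
If $X$ has a tilting object with endomorphism algebra $C$, then $\per(A,X)\simeq\per(A\otimes C)$.

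We denote by $N_x\in\cD(A)$ the derived fibre of $N$ at a closed point $x$. For $N,N'\in\per(A,X)$, the local morphisms form a perfect complex $\sHom_A(N,N')$ on $X$. Its hypercohomology is $\Hom^\bullet(N,N')$ and its fibre at $x$ is $\RHom_A(N_x,N'_x)$.

Now let $X$ and $X'$ be smooth and projective. The category $\Perf X$ is generated, as a thick subcategory, by a single object, and also by the powers of any ample line bundle. The sheaf $\cO_\Delta$ on $X\times X$ lies in the thick subcategory generated by external products \cite{BvdB}. An equivalence $\Phi\colon\per(A,X)\to\per(B,X')$ extends to the categories $\cD$ and has the form
$$
\Phi(N)=p'_*(p^*N\otimes_AM),\qquad M\in\cD(A^{\mathrm{op}}\otimes B,X\times X'),
$$
where $p$, $p'$ are the projections \cite{Toe}. As a complex of $\cO$-modules, $M$ lies in the thick subcategory generated by the objects $E'\boxtimes\Phi(A\boxtimes E)$. Hence it is perfect, and its support is closed. The fibre $M_{x,y}=\Phi(A\boxtimes\cO_x)_y$ is a perfect $B$-module.

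The following form of duality needs no smoothness of $A$.

\begin{LEM}\label{lem_duality}
Let $d=\dim X$. For $Y\in\cD(A,X)$ there is an isomorphism
$$
\Hom^\bullet(Y,A^*\boxtimes\cO_x)\cong\Hom^\bullet(A\boxtimes\cO_x,Y)^*\otimes\det T_xX[-d].
$$
It is natural in $Y$ and compatible with automorphisms of the pair $(X,x)$.
\end{LEM}
\begin{proof}
By adjunction, the left hand side is $\Hom^\bullet_A(Y_x,A^*)=H^\bullet(Y_x)^*$. The derived dual of $\cO_x$ is canonically $\cO_x\otimes\det T_xX[-d]$. Therefore $\Hom^\bullet(A\boxtimes\cO_x,Y)=H^\bullet(Y_x)\otimes\det T_xX[-d]$.
\end{proof}

\subsection{Flag varieties}\label{ssec_flags}~\\

A \emph{flag variety} is a quotient $F=G/P$ of a connected semisimple group by a parabolic subgroup. The group $\Aut^0F$ is semisimple of adjoint type. We call $F$ \emph{irreducible} if this group is simple. Every flag variety is a product of irreducible ones. We have $H^\bullet(F,\cO_F)=k$. Hence $\HH^{<0}(F)=0$, $\HH^0(F)=k$, and $\HH^1(F)=H^0(F,T_F)$ is the Lie algebra of $\Aut^0F$. The functor $a\mapsto a\boxtimes\cO_F$ embeds $\per A$ into $\per(A,F)$ as an admissible subcategory.

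Fix a maximal torus $T\subset G$. It has finitely many fixed points and finitely many invariant irreducible curves on $F$. These curves are projective lines, and a line bundle is determined by its degrees on them. For $x\in F^T$, let $\kappa_x$ be the weight of $\det T_xF$. A root $\alpha$ is a root of the stabiliser of $x$ exactly when $\langle\kappa_x,\alpha^\vee\rangle\le0$. In particular, \emph{the weight $\kappa_x$ determines the stabiliser of $x$}.

Let $F'$ be another flag variety of $G$. By the Bruhat decomposition, every $G$-orbit in $F\times F'$ contains a $T$-fixed point. Choose a cocharacter $\gamma$ of $T$ which is non-zero on all roots and takes distinct values on distinct elements of the finite set $\{\kappa_x\mid x\in F^T\sqcup F'^{\,T}\}$. We call $t=\gamma(2)\in T$ a \emph{general element}. There is a point $o\in F^T$ such that all weights of $\gamma$ on $T_oF$ are negative. It has a $T$-stable open neighbourhood $U\cong T_oF$, the \emph{big cell}.

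\subsection{Derived Picard groups}~\\

The derived Picard group $\DPic\Lambda$ of a DG algebra $\Lambda$ is the group of isomorphism classes of invertible bimodules.

\begin{THM}\label{thm_repr}
Let $\Lambda$ be a finite dimensional algebra or a smooth and proper DG algebra. Consider the functor which sends a commutative $k$-algebra $S$ to the group of isomorphism classes of $S$-linear invertible bimodules over $\Lambda\otimes S$. The associated sheaf is a group scheme locally of finite type with group of $k$-points $\DPic\Lambda$. Its tangent space at the identity is the space $\HH^1(\Lambda)$ of first order deformations of the diagonal bimodule.
\end{THM}

For finite dimensional algebras see \cite{Rou}, and also \cite{HZS,Yek,Kel}. For smooth and proper DG algebras see \cite[Section 3]{TV}. The functor in the theorem is Morita invariant. So, in settings (A) and (S), the autoequivalences of $\per(A,F)$ form a locally algebraic group $\DPic(A,F)$, and equivalences of categories induce isomorphisms of these groups. The superscript $0$ denotes the identity component.

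\subsection{Spectra}\label{ssec_spectra}~\\

Let $\tau$ be an exact autoequivalence of a triangulated category. A \emph{$\tau$-object} is an object $N$ together with an isomorphism $\alpha\colon\tau N\to N$. For $\tau$-objects $(N,\alpha)$ and $(N',\alpha')$, the space $\Hom^\bullet(N,N')$ carries the automorphism
$$
\theta(f)=\alpha'\circ\tau(f)\circ\alpha^{-1}.
$$
For a space $V$ with an endomorphism $\theta$, let $\Sp V$ be the set of those $c\in k$ for which $\theta-c$ is not invertible.

\begin{LEM}\label{lem_spectrum}
Let $H^\bullet$ be a covariant or contravariant cohomological functor with a natural endomorphism $\theta$ compatible with shifts. Then $\Sp H^\bullet(E)\subset\Sp H^\bullet(E_0)$ for every $E$ in the thick subcategory generated by $E_0$. If $H^\bullet$ takes direct sums to direct sums or to products, the same holds for every $E$ in the localising subcategory generated by $E_0$.
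\end{LEM}
\begin{proof}
Fix $c\in k$. By the five lemma, the objects $E$ such that $\theta-c$ is invertible on $H^\bullet(E)$ form a thick subcategory. Under the additional assumption it is closed under direct sums.
\end{proof}

\section{Equivalences commuting with a group action}\label{sec_invariant}

In this section $F$ and $F'$ are flag varieties of the same group $G$. We call an equivalence $\Phi\colon\per(A,F)\to\per(B,F')$ \emph{invariant} if $\Phi\circ g_*\cong g_*\circ\Phi$ for every $g\in G$. No compatibility between these isomorphisms is required. First we find the support of the kernel of an invariant equivalence. Then we show that, up to a twist by a line bundle, it takes constant families to constant families.

\subsection{The support of the kernel}~\\

We fix a general element $t\in G$, put $\tau=t_*$ and choose an isomorphism $\Phi\tau\cong\tau\Phi$. Then $\Phi$ takes $\tau$-objects to $\tau$-objects and commutes with the operators $\theta$.

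\begin{PROP}\label{prop_support}
Let $A$, $B$ be non-zero proper DG algebras and $\Phi$ an invariant equivalence. Then the support of its kernel is the graph of a $G$-equivariant isomorphism $F\cong F'$.
\end{PROP}
\begin{proof}
The support $\Sigma$ of the kernel $M$ is non-empty and $G$-stable. Let $(x,y)\in\Sigma$ be a $T$-fixed point. For $a\in\cD(A)$ and $b\in\cD(B)$ put
$$
X(a)=\Phi(a\boxtimes\cO_x),\qquad Y(b)=b\boxtimes\cO_y.
$$
The identifications $t_*\cO_x=\cO_x$ and $t_*\cO_y=\cO_y$ make them $\tau$-objects, naturally in $a$ and $b$. The space
$$
V=\Hom^\bullet(X(A),Y(B))=\Hom^\bullet_B(M_{x,y},B)
$$
is finite dimensional and non-zero, because $M_{x,y}$ is a non-zero perfect $B$-module. Thus $\Sp V$ is a finite non-empty subset of $k^\times$.

The object $X(A)$ is compact. We apply Lemma \ref{lem_spectrum} first to the functor $\Hom^\bullet(X(A),Y(-))$ and then to $\Hom^\bullet(X(-),Y(B^*))$. This gives
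\begin{equation}\label{eq_sp}
\Sp\Hom^\bullet(X(A^*),Y(B^*))\subset\Sp V.
\end{equation}
On the other hand, we can use Lemma \ref{lem_duality} on $F'$ and, through $\Phi$, on $F$. Omitting the shifts, we get isomorphisms
\begin{align*}
\Hom^\bullet(X(A^*),Y(B^*))&\cong\Hom^\bullet(Y(B),X(A^*))^*\otimes\det T_yF'\\
&\cong V\otimes(\det T_xF)^*\otimes\det T_yF'.
\end{align*}
They commute with $\theta$, which acts on the tangent spaces as $t$ does. So \eqref{eq_sp} says that the set $\Sp V$ is stable under multiplication by $2^n$, where $n=\langle\gamma,\kappa_y-\kappa_x\rangle$. It is finite and non-empty, hence $n=0$. By the choice of $\gamma$ we have $\kappa_x=\kappa_y$, so $x$ and $y$ have the same stabiliser.

Every orbit in $\Sigma$ contains a $T$-fixed point, hence it is the graph of an equivariant isomorphism $F\cong F'$. There is at most one such isomorphism, as a parabolic subgroup is its own normaliser.
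\end{proof}

\subsection{Images of constant families}~\\

From now on we identify $F'$ with $F$ by means of Proposition \ref{prop_support}. The restriction of $\Phi$ to constant families is given by the family of bimodules
$$
N=p'_*M\in\cD(A^{\mathrm{op}}\otimes B,F),\qquad\Phi(a\boxtimes\cO_F)=a\otimes_AN.
$$
Since $\Phi$ is invariant, $g^*N\cong N$ for all $g\in G$. We will use twice that a coherent sheaf on $F$ which is isomorphic to all its translates is locally free.

\begin{THM}\label{thm_invariant}
In setting (A) or (S), let $A$ be connected and $\Phi$ an invariant equivalence. Then
\begin{enumerate}
\item the fibre $N_o$ defines an equivalence $\Phi_0\colon\per A\to\per B$;
\item $N\cong N_o\boxtimes L$ for a line bundle $L$ on $F$. In particular, $\Phi(\per A\boxtimes\cO_F)=\per B\boxtimes L$.
\end{enumerate}
\end{THM}
\begin{proof}
The kernels of $\Phi$ and $\Phi^{-1}$ are supported on the diagonal. Hence both functors preserve the property of vanishing on the big cell $U$. Passing to the quotient categories, we get an equivalence $\cD(A,U)\simeq\cD(B,U)$. It commutes with $\tau$ and takes $A\boxtimes\cO_U$ to $N|_U$. As $U$ is affine, $A\boxtimes\cO_U$ generates $\per(A,U)$. Therefore $N|_U$ generates $\per(B,U)$, and $N_o$ generates $\per B$.

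We also get, for each $i$, an isomorphism of vector spaces
\begin{equation}\label{eq_cell}
H^i(A)\otimes\cO(U)\cong W^i:=\Hom^i(N|_U,N|_U),
\end{equation}
which commutes with $\theta$. We do not claim that it is $\cO(U)$-linear. The operator $\theta$ is diagonalisable on the polynomial ring $\cO(U)$, with eigenvalues $2^n$, $n\ge0$. We grade $\cO(U)$ by $n$. The graded pieces are finite dimensional and $\cO(U)_0=k$. By \eqref{eq_cell}, the eigenspaces of $\theta$ define a grading on $W^i$ too. We have $\theta(fw)=\theta(f)\theta(w)$ for $f\in\cO(U)$ and $w\in W^i$, so $W^i$ is a graded $\cO(U)$-module.

The cohomology sheaves of $\sHom_B(N,N)$ are locally free. It follows that $W^i$ is a finitely generated projective module, whose fibre at $o$ is $\Hom^i_B(N_o,N_o)$. Being graded, it is free on homogeneous generators. By \eqref{eq_cell}, its Hilbert series is that of $\cO(U)$ multiplied by $\dim H^i(A)$. So all the generators have degree zero, and $W^i_0$ maps isomorphically onto the fibre at $o$. Under \eqref{eq_cell} the subspace $W^i_0$ corresponds to $H^i(A)\otimes1$. We conclude that the map $H^i(A)\to\Hom^i_B(N_o,N_o)$ induced by $\Phi_0$ is bijective. Together with the fact that $N_o$ generates $\per B$, this proves (1).

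To prove (2), consider the complex of sheaves
$$
\cK=\RHom_{A^{\mathrm{op}}\otimes B}(N_o,N)
$$
on $F$. In setting (A) the bimodule $N_o$ has a bounded above resolution by finitely generated projective bimodules. In setting (S) it is perfect. In both cases $\cK$ is bounded below and has coherent cohomology sheaves. They are locally free, so their fibres at $x$ are the cohomology groups of $\cK_x=\RHom(N_o,N_x)$. We have $N_x\cong N_o$, and $N_o$ is invertible by (1). Hence these groups are isomorphic to $\HH^\bullet(A)$.

In particular, $\cH^i(\cK)=0$ for $i<0$. The local algebra $Z=\End(N_o)\cong\HH^0(A)$ acts on the vector bundle $\cH^0(\cK)$, and all fibres are free $Z$-modules of rank one. Thus $\cH^0(\cK)$ is a locally free $Z\otimes\cO_F$-module of rank one. Let $\fm\subset Z$ be the maximal ideal and $L=\cH^0(\cK)/\fm\cH^0(\cK)$. The factors of the $\fm$-adic filtration of $\cH^0(\cK)$ are direct sums of copies of the line bundle $L$. Since $\Ext^1(L,L)=0$, the projection $\cH^0(\cK)\to L$ has an $\cO_F$-linear section. The composite $L\to\cH^0(\cK)\to\cK$ corresponds to a morphism of bimodules $N_o\boxtimes L\to N$. Its fibre at any point $x$ generates the $Z$-module $\Hom(N_o,N_x)$, hence is invertible. So the morphism is an isomorphism.
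\end{proof}

\section{The exchange of flag factors}\label{sec_exchange}

We turn to an arbitrary equivalence $\Phi\colon\per(A,F)\to\per(B,F')$ in setting (A) or (S). Here $F$ and $F'$ are irreducible, and $G=\Aut^0F$, $G'=\Aut^0F'$ have Lie algebras $\fg$, $\fg'$. We determine the relative position of $G$ and $G'$ in the derived Picard group and deduce the main theorem.

\subsection{The relative position of two actions}\label{ssec_position}~\\

Assume that $A$ is connected. Put $Z=\HH^0(A)$ and let $\fm$ be its maximal ideal. As $F$ is smooth and projective, the Hochschild cohomology of $\per(A,F)$ is $\HH^\bullet(A)\otimes\HH^\bullet(F)$. Its part of degree zero is $Z$, so $B$ is connected too. Its part of degree one is the Lie algebra of $\DPic(A,F)$:
\begin{equation}\label{eq_lie}
\fh=\HH^1(A)\oplus(Z\otimes\fg).
\end{equation}

Both summands come from algebraic groups. The first one comes from the homomorphism $\beta\mapsto\beta\boxtimes\mathrm{id}$ defined on $\DPic^0A$. For the second one, note that $\per A$ is $Z$-linear. This is clear in setting (A). In setting (S), $Z$ is the connective cover of the $E_2$-algebra of Hochschild cochains, and the latter acts on $\per A$ \cite[Section 5.3]{Lur}. Therefore
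$$
\per(A,F)\simeq\per A\otimes_Z\Perf(F\times\Spec Z).
$$
The Weil restriction $G(Z)$ acts on this category through the second factor. The differential of the resulting homomorphism $G(Z)\to\DPic(A,F)$ is the embedding of $Z\otimes\fg$ in \eqref{eq_lie}. Since the characteristic is zero, we conclude that
\begin{equation}\label{eq_generate}
\DPic^0(A,F)\textrm{ is generated by the images of }\DPic^0A\textrm{ and }G(Z).
\end{equation}
The homomorphism from $G\subset G(Z)$ has finite kernel. As $G$ is adjoint, it is a closed embedding.

\begin{PROP}\label{prop_position}
After composing $\Phi$ with an element of $\DPic^0(A,F)$, one of the following holds:
\begin{enumerate}[(i)]
\item $\Phi G\Phi^{-1}=G'$;
\item $\Phi G\Phi^{-1}$ lies in the image of $\DPic^0B$, and $\Phi^{-1}G'\Phi$ lies in the image of $\DPic^0A$.
\end{enumerate}
\end{PROP}
\begin{proof}
Conjugation by $\DPic A$ acts on $\HH^\bullet(A)\otimes\HH^\bullet(F)$ through algebra automorphisms of the first factor. So it fixes $1\otimes\fg$ and preserves $\fm\otimes\fg$. Also, $\fm\otimes\fg$ is a nilpotent ideal of $Z\otimes\fg$. Hence it is a nilpotent ideal of $\fh$, and the direct product $\HH^1(A)\times\fg$ is a complementary subalgebra. If $\fs$ is a Levi subalgebra of $\HH^1(A)$, then $\fs\times\fg$ is a Levi subalgebra of $\fh$.

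Identify $\DPic(B,F')$ with $\DPic(A,F)$ by means of $\Phi$. In the same way we get a Levi subalgebra $\fs'\times\fg'$ of $\fh$ with $\fs'\subset\HH^1(B)$. By Malcev's theorem, the two Levi subalgebras are conjugate under $\exp(\operatorname{ad}z)$ for some $z\in\fh$ with $\operatorname{ad}z$ nilpotent. This automorphism belongs to the image of $\DPic^0(A,F)$ under the adjoint representation. So, after changing $\Phi$, we may assume that $\fs\times\fg=\fs'\times\fg'$.

Now $\fg$ and $\fg'$ are simple ideals of the same semisimple Lie algebra. Either they coincide, or $\fg\subset\fs'$ and $\fg'\subset\fs$. In characteristic zero, inclusions of connected closed subgroups are detected by their Lie algebras. This gives (i) and (ii) respectively.
\end{proof}

\subsection{The common factor}~\\

In case (ii) the common factor will be the intersection of the two subcategories of constant families.

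\begin{THM}\label{thm_exchange}
In setting (A) or (S), let $A$ be connected and let $F$, $F'$ be irreducible flag varieties such that $\per(A,F)\simeq\per(B,F')$. Then at least one of the following holds:
\begin{enumerate}
\item $F\cong F'$ and $\per A\simeq\per B$;
\item there is a proper DG algebra $R$ such that $\per A\simeq\per(R,F')$ and $\per B\simeq\per(R,F)$.
\end{enumerate}
\end{THM}
\begin{proof}
Choose $\Phi$ as in Proposition \ref{prop_position}. In case (i), let $G$ act on $F'$ through the isomorphism $g\mapsto\Phi g\Phi^{-1}$. Then $\Phi$ is invariant, and (1) follows from Proposition \ref{prop_support} and Theorem \ref{thm_invariant}.

Consider case (ii). We identify the two categories by means of $\Phi$ and put
$$
\cP=\per A\boxtimes\cO_F,\qquad\cQ=\per B\boxtimes\cO_{F'}.
$$
For $E\in\Perf F'$, denote by $\Psi_E$ the functor of tensor product with $E$. Our aim is to show that $\cP$ is stable under all $\Psi_E$.

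Every $g\in G$ acts as $\beta\boxtimes\mathrm{id}$ for some $\beta\in\DPic B$. So it commutes with $\Psi_E$, naturally in $E$. Fix an ample line bundle $H$ on $F'$. The autoequivalences $\Psi_H^n$ of $\per(A,F)$ are invariant. By Theorem \ref{thm_invariant}, there are line bundles $L_n$ on $F$ and generators $a_n$ of $\per A$ such that
$$
\Psi_H^n(\cP)=\per A\boxtimes L_n,\qquad\Psi^n_H(A\boxtimes\cO_F)\cong a_n\boxtimes L_n.
$$

We claim that the $L_n$ fall into finitely many isomorphism classes. Let $t\in G$ be a general element and $\tau=t_*$. The objects $\Psi_E(A\boxtimes\cO_F)$ are $\tau$-objects, naturally in $E$. For $x\in F^T$, apply Lemma \ref{lem_spectrum} to the functor
$$
E\mapsto\Hom^\bullet(\Psi_E(A\boxtimes\cO_F),A\boxtimes\cO_x)
$$
and to a generator of $\Perf F'$. We get a finite set $S_x\subset k^\times$ which contains the spectra of all values of this functor. For $E=H^n$ the value is
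$$
\Hom_A^\bullet(a_n,A)\otimes(L_n)_x^*\neq0.
$$
Since $H^\bullet(F,\cO_F)=k$, the structure of a $\tau$-object on $a_n\boxtimes L_n$ is the product of an automorphism of $a_n$ and an isomorphism $t_*L_n\to L_n$. So $\theta$ acts on the first factor by an operator independent of $x$, and on the second one by a scalar $\lambda_{n,x}$. It follows that $\lambda_{n,x}/\lambda_{n,y}$ belongs to the finite set $S_xS_y^{-1}$, for all $x,y\in F^T$.

Let $\ell\subset F$ be a $T$-invariant curve with fixed points $x$ and $y$. The weight of $T_x\ell$ is a root, so $t$ acts on this line by $2^e$ with $e\ne0$. Then $\lambda_{n,x}/\lambda_{n,y}=2^{\pm e\deg(L_n|_\ell)}$. Therefore the degrees of the $L_n$ on all $T$-invariant curves are bounded, and the claim follows.

Choose $n<n'$ with $L_n\cong L_{n'}$. Then $\Psi_H^{n'-n}(\cP)=\cP$. The powers of $H^{n'-n}$ generate $\Perf F'$, and $\cP$ is thick. Hence $\cP$ is stable under all $\Psi_E$. It is also stable under $G'$, which acts through $\DPic A$. By Lemma \ref{lem_constant} below,
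$$
\per A\simeq\cP\simeq(\cP\cap\cQ)\otimes\Perf F',
$$
and $\cP\cap\cQ$ has a generator. Let $R$ be the DG endomorphism algebra of this generator. Condition (ii) is symmetric, so we also have $\per B\simeq(\cP\cap\cQ)\otimes\Perf F$. This proves (2).
\end{proof}

The next lemma is an elementary instance of the rigidity of semiorthogonal decompositions, cf. \cite{KO}.

\begin{LEM}\label{lem_constant}
Let $\cP\subset\per(B,F')$ be an admissible subcategory which is stable under $G'$ and under tensor products with perfect complexes on $F'$. Put $\cE=\{b\in\per B\mid b\boxtimes\cO_{F'}\in\cP\}$. Then $\cP\simeq\cE\otimes\Perf F'$. If $\cP$ has a generator, then so does $\cE$.
\end{LEM}
\begin{proof}
Take $N\in\cP$ and $N'\in\cP^\perp$. We have $\Hom^\bullet(N\otimes E,N')=0$ for all $E\in\Perf F'$, hence $\sHom_B(N,N')=0$. The same holds for all translates of $N$. As $G'$ acts transitively, we get
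\begin{equation}\label{eq_fibres}
\Hom^\bullet_B(N_y,N'_z)=0\quad\textrm{for all }y,z\in F'.
\end{equation}
Put $b=R\Gamma(F',N\otimes E)\in\per B$. By Serre duality on $F'$, the space $\Hom_B^\bullet(b,N'_z)$ is, up to a shift, the hypercohomology of $\sHom_B(N\otimes E,N'_z\boxtimes\omega_{F'})$. All fibres of this complex vanish by \eqref{eq_fibres}. So $\Hom_B^\bullet(b,N'_z)=0$ for every $z$, that is, all fibres of $\sHom_B(b\boxtimes\cO_{F'},N')$ vanish. Thus $b\boxtimes\cO_{F'}$ lies in ${}^\perp(\cP^\perp)=\cP$, and $b\in\cE$.

Since $\cO_\Delta$ is generated by external products, $N$ lies in the thick subcategory generated by the objects $R\Gamma(F',N\otimes E)\boxtimes E'$. Hence $\cP$ is generated by the objects $b\boxtimes E'$ with $b\in\cE$. The first statement now follows from the K\"unneth formula. Finally, the functor $R\Gamma(F',-)\colon\cP\to\cE$ is essentially surjective, so it takes a generator to a generator.
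\end{proof}

\section{Applications}\label{sec_appl}

We deduce cancellation and unique factorisation from Theorem \ref{thm_exchange}. Then we describe the autoequivalences of the tensor product with a flag algebra.

\subsection{Cancellation}~\\

When $F=F'$, the two alternatives of Theorem \ref{thm_exchange} lead to the same conclusion.

\begin{THM}\label{thm_cancel}\leavevmode
\begin{enumerate}
\item Let $A$ and $B$ be finite dimensional algebras and $C$ a tensor product of flag algebras. If $A\otimes C$ and $B\otimes C$ are derived equivalent, then so are $A$ and $B$.
\item Let $A$ and $B$ be as in setting (S) and $F$ any flag variety. If $\per(A,F)\simeq\per(B,F)$, then $\per A\simeq\per B$.
\end{enumerate}
\end{THM}
\begin{proof}
The assumptions on $A$ and $B$ are preserved by the tensor product with a flag algebra in (1), and with a flag variety in (2). So we can cancel the factors one at a time. In both cases we may thus assume that $\per(A,F)\simeq\per(B,F)$ with $F$ irreducible.

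The equivalence induces an isomorphism $\HH^0(A)\cong\HH^0(B)$ of finite dimensional commutative algebras. Their primitive idempotents decompose $\per A$ and $\per B$ into connected blocks, and the equivalence respects the resulting decompositions. Hence we may assume that $A$ is connected. By Theorem \ref{thm_exchange}, either $\per A\simeq\per B$, or both categories are equivalent to $\per(R,F)$.
\end{proof}

\begin{EXM}
For the Kronecker algebra, the theorem says that the triangular matrix algebras
$$
\begin{pmatrix}A&A\oplus A\\0&A\end{pmatrix}\quad\textrm{and}\quad\begin{pmatrix}B&B\oplus B\\0&B\end{pmatrix}
$$
are derived equivalent if and only if $A$ and $B$ are.
\end{EXM}

\begin{EXM}
One cannot replace $F$ in (2) by an arbitrary smooth projective variety. Shioda \cite{Shi} found complex elliptic curves with $E\times E'\cong E\times E''$ and $E'\not\cong E''$. The categories $\Perf E'$ and $\Perf E''$ are not equivalent, as a complex elliptic curve is determined by its derived category.
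\end{EXM}

\subsection{Unique factorisation}~\\

We say that a flag variety $F$ of positive dimension is a \emph{factor} of $\per\Lambda$ if $\per\Lambda\simeq\per(R,F)$ for some DG algebra $R$.

Suppose that $\Lambda$ is connected, smooth and proper, with $\HH^{<0}(\Lambda)=0$. Then $R$ has the same properties. Indeed, $\per R$ is an admissible subcategory of $\per\Lambda$, hence it is smooth and proper, and $\HH^\bullet(\Lambda)=\HH^\bullet(R)\otimes\HH^\bullet(F)$. This formula also shows that $\dim\HH^1(R)<\dim\HH^1(\Lambda)$.

\begin{THM}\label{thm_factor}
Let $\Lambda$ be a connected smooth and proper DG algebra with $\HH^{<0}(\Lambda)=0$. Then $\per\Lambda\simeq\per(A,F)$, where $F$ is a flag variety, possibly a point, and $\per A$ has no flag factor. The variety $F$ is unique up to isomorphism and the category $\per A$ is unique up to equivalence.
\end{THM}
\begin{proof}
We use induction on $\dim\HH^1(\Lambda)$. Existence follows from the discussion above.

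Let $\per(A,F)\simeq\per(B,F')$ be two such decompositions. If one of the varieties is a point, then $\per\Lambda$ has no flag factor, so the other one is a point too. Otherwise write $F=F_1\times F_2$ and $F'=F'_1\times F'_2$ with $F_2$ and $F_2'$ irreducible. Apply Theorem \ref{thm_exchange} to the factors $F_2$ and $F_2'$.

In its first case, $F_2\cong F_2'$ and $\per(A,F_1)\simeq\per(B,F_1')$, and we conclude by induction. In the second case, write $\per R\simeq\per(R_0,F_0)$, where $\per R_0$ has no flag factor. Then
$$
\per(A,F_1)\simeq\per(R_0,F_0\times F_2'),\qquad\per(B,F_1')\simeq\per(R_0,F_0\times F_2).
$$
By induction, $\per A\simeq\per R_0\simeq\per B$, and both $F$ and $F'$ are isomorphic to $F_0\times F_2\times F_2'$.
\end{proof}

\subsection{Derived Picard groups of tensor products}~\\

If $F$ is a factor of $\per A$, the two copies of $F$ in $\per(A,F)$ can be transposed. Otherwise only the obvious autoequivalences occur.

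\begin{THM}\label{thm_dpic}
Let $C$ be a flag algebra of a variety $F$ and $A$ a connected finite dimensional algebra with centre $Z$. If $F$ is not a factor of $\per A$, then $\DPic(A\otimes C)$ is generated by $\DPic A$, the $Z$-automorphisms of $F\times\Spec Z$, and $\Pic F$.
\end{THM}
\begin{proof}
Let $\Gamma$ be the subgroup generated by these three groups. It contains $\DPic^0(A,F)$ by \eqref{eq_generate}. Take an autoequivalence $\Phi$ of $\per(A,F)$ and modify it as in Proposition \ref{prop_position}. In case (ii), the proof of Theorem \ref{thm_exchange} shows that $F$ is a factor of $\per A$. So we are in case (i).

By Proposition \ref{prop_support}, after composing $\Phi$ with an automorphism of $F$, we may assume that its kernel $M$ is supported on the diagonal. By Theorem \ref{thm_invariant}, after composing it further with elements of $\DPic A$ and $\Pic F$, we may also assume that $p'_*M\cong A\otimes\cO_F$ as a family of bimodules.

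The support of $M$ is finite over $F$. Hence $M$ is a coherent sheaf of $A$-bimodules on an infinitesimal neighbourhood of the diagonal. It is the sheaf $A\otimes\cO_F$ with a second action of $\cO_F$, coming from the projection $p$. This action commutes with the first one and with the bimodule structure. So it is given by a homomorphism of sheaves of $k$-algebras $\varphi\colon\cO_F\to Z\otimes\cO_F$. For a local function $f$, the difference $\varphi(f)-1\otimes f$ is nilpotent, because $M$ is supported on the diagonal. Thus $\varphi$ is the identity modulo the maximal ideal of $Z$. Its $Z$-linear extension is therefore an automorphism of $F\times\Spec Z$, and $M$ is the kernel of the autoequivalence induced by this automorphism. Hence $\Phi\in\Gamma$.
\end{proof}

\end{document}
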